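\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\oc}{\mathcal{C}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\ic}{\mathcal{I}}
\newcommand{\pc}{\mathcal{P}}
\newcommand{\ex}{\bar{\mathcal{C}}}
\newcommand{\fin}{\mathsf{Fin}}
\newcommand{\op}{{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\ho}{\operatorname{ho}}
\newcommand{\udec}{\mathrm{dec}_{\top}}
\newcommand{\ldec}{\mathrm{dec}_{\perp}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\bj}{{\bar\jmath}}
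\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}

\title{Fiber inclusions for operadic categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adjoining fiber inclusions to an arbitrary operadic category produces a category with a strict factorization system, whose right class is the original operadic category.
This was known for unary operadic categories satisfying the blow-up axiom, and we remove both hypotheses.
We then determine exactly when the enlarged category is the opposite of a hypermoment category, and extend the factorization system on the edgewise subdivision from 2-Segal sets to upper 2-Segal sets.
\end{abstract}
\maketitle

\section{Introduction}

An operadic category, in the sense of Batanin and Markl \cite{BM15}, is a category in which every object has a finite cardinality and every map $x\to y$ has a list of fibers, indexed by the cardinality of $y$.
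These data suffice to define operads and their algebras.
The fibers are only objects, and the axioms provide no maps comparing them with $x$.

With further axioms, notably the blow-up axiom, operadic categories support a Koszul duality theory \cite{BM23a,BM23b}.
The definition itself has been reformulated using skew monoidal categories \cite{Lack}, d\'ecalage \cite{GKW}, and most recently pseudo-simplicial groupoids \cite{BKW}.

Berger's hypermoment categories, which include $\Gamma$, $\Delta$, and the dendroidal category, do contain inclusions of fibers, namely their inert maps.
The two notions are related by \cite[Proposition 3.2]{Berger}.

\begin{theorem}[Berger]\label{thm berger}
In a rigid hypermoment category, the opposite of the subcategory of active maps is canonically an operadic category.
\end{theorem}

Berger asked when one can go back, enlarging an operadic category to a hypermoment category (see \cite[\S1]{Hackney}).
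Hackney \cite{Hackney} treated operadic categories $\oc$ which are \emph{unary} (all cardinalities are one) and satisfy the blow-up axiom.
For these he constructed a category $\fc$ of fiber inclusions and an expanded category $\ex$ with a strict factorization system $(\fc^\op,\oc)$, and he gave sufficient conditions for $\ex^\op$ to be a rigid hypermoment category.
The definition of $\fc$ in the non-unary case, which is where the motivating examples lie, is left open in \cite[\S9]{Hackney}.
Our main result needs no hypothesis on $\oc$.

\begin{theorem}[Section \ref{sec expanded}]\label{intro main}
Every operadic category $\oc$ has an expanded category $\ex$, with the same objects as $\oc$ and with a map $x\rightsquigarrow g^{-1}(i)$ for each fiber of each map $g\colon x\to y$.
It has a strict factorization system $(\fc^\op,\oc)$ and a cardinality functor to finite pointed sets, and the fibers and fiber maps of $\oc$ are recovered by factorization.
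Moreover, $\oc\mapsto\ex$ is a fully faithful left adjoint to a strict form of Berger's construction.
\end{theorem}

The relations which hold in $\ex$ are the many-fiber forms of the rules in \cite[Propositions 7.3, 7.4, 9.2]{Hackney}, and the plan of assembling $\ex$ from a distributive law is proposed in \cite[\S9]{Hackney}.
We depart from that paper by using the rules as a \emph{presentation} of $\fc$.
The axioms of an operadic category are then just what is needed for the distributive law to descend from words to $\fc$.
The role of the blow-up axiom is to supply normal forms: a morphism of $\fc$ is then a map with at most one nontrivial fiber, taken up to quasibijection (Theorem \ref{thm normal form}).
In this way finite sets and finite ordinals expand to exactly $\Gamma^\op$ and $\Delta^\op$.

In the unary case, Hackney's theorem is equivalent to a factorization system on the edgewise subdivision of a 2-Segal set \cite[Proposition 4.1, Corollary 4.2]{Hackney}.
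One half of the 2-Segal condition turns out to be enough, and the other half can be detected.
Write $\ho$ for the fundamental category of a simplicial set.

\begin{theorem}[Section \ref{sec upper}]\label{intro simplicial}
If $X$ is an upper 2-Segal set, then $\ho(\sd X)$ has a strict factorization system with left class $\udec(X)^\op$ and right class $\ho(\ldec X)$.
The same two classes form a strict factorization system in the reverse order if and only if $X$ is 2-Segal.
\end{theorem}

We then return to Berger's question.
Say that $\oc$ satisfies the \emph{unit condition} if, for each map $p$ out of a chosen local terminal object, the fiber of $p$ over the point $|p|(1)$ is a local terminal object.

\begin{theorem}[Sections \ref{sec hypermoment} and \ref{sec reverse}]\label{intro hypermoment}
Let $\oc$ be an operadic category.
\begin{enumerate}
\item $\ex^\op$ is a hypermoment category if and only if $\oc$ satisfies the unit condition.
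\item If $\oc$ has blow-ups, then $\oc$ is realized as in Theorem \ref{thm berger} by a rigid unital hypermoment category if and only if it is skeletal and satisfies the unit condition. In that case $\ex^\op$ is such a realization.
\end{enumerate}
\end{theorem}

Having blow-ups (Definition \ref{def blow-ups}) is the blow-up axiom in the unary case, and it follows from the standing assumptions of \cite{BM23b} in general.
Without blow-ups, Theorem \ref{thm tame} gives a necessary and sufficient condition for the existence of a realization satisfying two mild restrictions, which we call tameness.
We do not characterize the operadic categories without blow-ups that have only non-tame realizations.

\begin{remark}[Related constructions]
The categories $\Gamma$ and $\Delta$ also arise as twisted arrow categories of operads, in the work of Hoang \cite{Hoang} and Burkin \cite{Burkin}; the input there is an operad rather than an operadic category.
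The invertible part of $\ex$ appears, under additional axioms, in the theory of virtual isomorphisms of \cite[\S2]{BM23b}.
Hackney also anticipates a connection with a notion of distributive operadic category due to Batanin, which we do not pursue.
\end{remark}

\subsection*{Outline}
Section \ref{sec opcat} recalls the axioms, and Section \ref{sec split} gives the strict form of Berger's construction.
The expanded category is built in Section \ref{sec expanded}.
Sections \ref{sec blow-up} and \ref{sec isos} compute its morphisms and isomorphisms in the presence of blow-ups, and Section \ref{sec upper} treats the unary case simplicially.
The last two sections concern hypermoment categories.

\subsection*{Notation}
Let $\fin$ be the category of the sets $\underline n=\{1,\dots,n\}$, $n\geq 0$, and all functions.
Let $\fin_*=\Gamma^\op$ have the same objects and partial functions as maps.
A partial function is \emph{active} if it is total, and \emph{inert} if it is a bijection from its domain of definition to its codomain.
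An inert map is \emph{standard} if this bijection preserves order.
For $g\colon\underline m\to\underline n$ and $i\in\underline n$, write $\eps_{g,i}\colon g^{-1}(i)\to\underline m$ for the order-preserving injection in $\fin$ whose image is the preimage of $i$, and $\eps_{g,i}^*$ for the standard inert map inverse to it.

A \emph{strict factorization system} $(L,R)$ is a pair of wide subcategories such that every morphism is $r\circ\ell$ for exactly one pair $\ell\in L$, $r\in R$.
A category is \emph{skeletal} if each of its isomorphisms is an automorphism.

\section{Operadic categories}\label{sec opcat}

We use the axioms as arranged in \cite[Definition 1]{GKW}.
Suppose a terminal object has been chosen in each connected component of a category.
The chosen objects are called \emph{trivial} and are denoted $u,u'$.
Objects isomorphic to them are \emph{local terminal}.
The unique map from $x$ to a trivial object is written $\tau_x$ or $\tau$.

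\begin{definition}
An \emph{operadic category} is a category $\oc$ with chosen trivial objects, a functor $|{-}|\colon\oc\to\fin$, and a \emph{fiber functor} $\oc_{/z}\to\oc$ for each object $z$ and each $i\in|z|$.
Given $f\colon x\to y$ and $g\colon y\to z$, the values of the fiber functor are written $g^{-1}(i)$ and $f^g_i\colon(gf)^{-1}(i)\to g^{-1}(i)$.
The axioms are as follows.
\begin{enumerate}[label=(A\arabic*)]
\item Trivial objects have cardinality $\underline 1$.
\item The fibers of identity maps are trivial.
\item The functor $|{-}|$ takes fibers and fiber maps to those of $\fin$.
\item For $u$ trivial, the fiber functor $\oc_{/u}\to\oc$ is the domain functor.
\item Let $f,g,i$ be as above, let $j\in|g^{-1}(i)|$, and put $\bj=\eps_{|g|,i}(j)\in|y|$. Then
\[ (f^g_i)^{-1}(j)=f^{-1}(\bj)\qquad\text{and}\qquad (h^{gf}_i)^{f^g_i}_j=h^f_{\bj} \]
for every $h$ with codomain $x$.
\end{enumerate}
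An \emph{operadic functor} strictly preserves all of this structure.
\end{definition}

A \emph{pointed map} is a pair $(g,i)$ with $g\colon y\to z$ and $i\in|z|$.
We abbreviate $\eps_{|g|,i}$ to $\eps_{g,i}$, and we call $g$ \emph{order-preserving} if $|g|$ is.
A \emph{quasibijection} is a map all of whose fibers are trivial.
By (A2) we have $g^{\id}_i=\tau$.
By (A3), for $f,g,i,j$ as in (A5),
\begin{equation}\label{eq eps}
\eps_{gf,i}\circ\eps_{f^g_i,j}=\eps_{f,\bj},
\end{equation}
since both sides are order-preserving injections with the same image.

\section{Split patterns}\label{sec split}

We first isolate the structure that the expanded category will carry.
It is a strict version of the opposite of a hypermoment category, without any axiom on units.
The name refers to the algebraic patterns of \cite{CH}.

\begin{definition}
A \emph{split pattern} is a category $\pc$ with a strict factorization system $(\ic,\oc)$, a choice of trivial objects in $\oc$, and a functor $|{-}|\colon\pc\to\fin_*$, such that:
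\begin{enumerate}
\item maps of $\oc$ go to active maps, maps of $\ic$ go to standard inert maps, and trivial objects go to $\underline 1$;
\item for each object $x$ and each $i\in|x|$, there is exactly one map $\rho_{x,i}$ in $\ic$ which has domain $x$, has trivial codomain, and is defined at $i$.
\end{enumerate}
We call $\oc$ the \emph{active part}, and write maps of $\ic$ as $x\rightsquigarrow y$.
A morphism of split patterns is a functor over $\fin_*$ preserving both classes of maps and the trivial objects.
\end{definition}

Note that $\rho_{u,1}=\id_u$ when $u$ is trivial.
For $g\colon y\to z$ in $\oc$ and $i\in|z|$, define $\iota_{g,i}\colon y\rightsquigarrow g^{-1}(i)$ by the factorization
\[ \rho_{z,i}\circ g=\tau\circ\iota_{g,i}. \]
Given also $f\colon x\to y$ in $\oc$, factor $\iota_{g,i}\circ f$ as $c\circ w$ with $w\in\ic$ and $c\in\oc$.
Postcomposing with $\tau$ shows that $w=\iota_{gf,i}$, and we define $f^g_i=c$.
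The next statement is Berger's argument in the strict setting.

\begin{proposition}\label{prop active part}
With these definitions, the active part of a split pattern is an operadic category.
We have $\iota_{\id_x,i}=\rho_{x,i}$ and $|\iota_{g,i}|=\eps^*_{g,i}$, as well as
\begin{equation}\label{eq iota}
\iota_{\tau_x,1}=\id_x,\qquad
\iota_{f^g_i,j}\circ\iota_{gf,i}=\iota_{f,\bj},\qquad
\iota_{g,i}\circ f=f^g_i\circ\iota_{gf,i}.
\end{equation}
\end{proposition}
\begin{proof}
The third identity is the definition of $f^g_i$, and uniqueness of factorizations makes $f\mapsto f^g_i$ functorial.
Axiom (A1) is assumed, and $\iota_{\id,i}=\rho_{x,i}$ gives (A2).
The standard inert map $|\iota_{g,i}|$ is defined exactly on the preimage of $i$, so it is $\eps_{g,i}^*$.
Applying $|{-}|$ to the third identity now gives (A3).
From $\rho_{u,1}=\id_u$ we obtain the first identity, and hence (A4).

By uniqueness of the maps $\rho$, we have $\rho_{y,\bj}=\rho_{g^{-1}(i),j}\circ\iota_{g,i}$.
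Therefore
\[ \tau\circ\iota_{f,\bj}=\rho_{y,\bj}\circ f=\rho_{g^{-1}(i),j}\circ f^g_i\circ\iota_{gf,i}=\tau\circ\iota_{f^g_i,j}\circ\iota_{gf,i}. \]
This gives the second identity and the first half of (A5).
Precomposing the second identity with $h$ and comparing the parts in $\oc$ gives the other half.
\end{proof}

We will need two facts about isomorphisms.
The first holds for any strict factorization system (compare \cite[Proposition 2.13]{RW}).

\begin{lemma}\label{lem isos}
Let $w\in\ic$ and $c\in\oc$.
If $e=cw$ is invertible in $\pc$, then $w$ is invertible in $\ic$ and $c$ is invertible in $\oc$.
\end{lemma}
\begin{proof}
Factor $we^{-1}c=c_1w_1$.
Postcomposing with $c$ gives $c=(cc_1)w_1$, so $w_1$ is an identity.
Precomposing with $w$ then gives $w=c_1w$, so $c_1$ is an identity.
Thus $w$ and $c$ are invertible in $\pc$.
If $c_2w_2$ is inverse to $w$, then $c_2(w_2w)=\id$ forces $c_2=\id$.
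The argument for $c$ is dual.
\end{proof}

The second is the argument used for virtual isomorphisms in \cite[Lemma 2.1]{BM23b}.

\begin{lemma}\label{lem virtual}
If $g\colon x\to t$ is a map of $\oc$ and $t$ is local terminal, then $\iota_{g,1}$ is invertible.
In particular, $\rho_{t,1}$ is invertible.
\end{lemma}
\begin{proof}
Write $g=s\tau_x$ with $s\colon u\to t$ invertible.
Fiber functors preserve isomorphisms, so $s^{\id}_1$ is an isomorphism from the fiber of $s$ to a trivial object.
Hence $f=(\tau_x)^s_1$ has local terminal codomain.
By \eqref{eq iota}, $\iota_{f,1}\circ\iota_{g,1}=\iota_{\tau_x,1}=\id$.
The same reasoning applied to $f$ shows that $\iota_{f,1}$ has a left inverse, so both maps are invertible.
\end{proof}

\section{The expanded category of an operadic category}\label{sec expanded}

Fix an operadic category $\oc$.
We impose the identities \eqref{eq iota} freely.
For use in Section \ref{sec reverse}, we allow the first of them to be imposed on a larger set of pointed maps.

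\begin{definition}
A set $W$ of pointed maps is \emph{negligible} if it contains every $(\tau_x,1)$, and if for all $(g,i)\in W$ and all $f$ for which $gf$ is defined we have $(gf,i)\in W$ and $f^g_i=f$.
\end{definition}

Taking $f=\id$ shows that $g^{-1}(i)$ is then the domain of $g$.
By (A4), the set $W_0$ of all $(\tau_x,1)$ is negligible.

\begin{definition}
Let $\ic_W$ be the category with the same objects as $\oc$, with a generator $\lr{g,i}\colon y\rightsquigarrow g^{-1}(i)$ for each $g\colon y\to z$ and $i\in|z|$, and with relations
\begin{align}
\lr{g,i}&=\id &&\text{for }(g,i)\in W, \tag{R1}\\
\lr{f^g_i,j}\circ\lr{gf,i}&=\lr{f,\bj} &&\text{for $f,g,i,j$ as in (A5).} \tag{R2}
\end{align}
Let $\ex_W$ be the category generated by $\oc$ and $\ic_W$, subject to the further relations
\begin{equation}
\lr{g,i}\circ f=f^g_i\circ\lr{gf,i}. \tag{R3}
\end{equation}
For $W=W_0$ we omit the subscript.
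We call $\ex$ the \emph{expanded category} and $\fc=\ic^\op$ the \emph{category of fiber inclusions}.
\end{definition}

Relation (R3) says that the following square commutes.
\[ \begin{tikzcd}
x \rar{f} \dar[swap]{\lr{gf,i}} & y \dar{\lr{g,i}} \\
(gf)^{-1}(i) \rar[swap]{f^g_i} & g^{-1}(i)
\end{tikzcd} \]

\begin{theorem}\label{thm main}
For each negligible $W$, the categories $\ic_W$ and $\oc$ embed in $\ex_W$ and form a strict factorization system $(\ic_W,\oc)$.
Setting $|\lr{g,i}|=\eps_{g,i}^*$ makes $\ex_W$ a split pattern.
Its active part is $\oc$ as an operadic category, and $\iota_{g,i}=\lr{g,i}$.
\end{theorem}
\begin{proof}
We first work in the free category on the generators, whose morphisms we call words.
For a word $w\colon y\rightsquigarrow y'$ and a map $f\colon x\to y$ of $\oc$, we define a word $w\tl f\colon x\rightsquigarrow x'$ and a map $w\tr f\colon x'\to y'$ of $\oc$.
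On words of length zero and one, set
\[ \id\tr f=f,\quad \id\tl f=\id,\quad \lr{g,i}\tr f=f^g_i,\quad \lr{g,i}\tl f=\lr{gf,i}. \]
There is a unique extension to all words satisfying
\begin{equation}\label{eq Z1}
(vw)\tr f=v\tr(w\tr f),\qquad (vw)\tl f=\bigl(v\tl(w\tr f)\bigr)(w\tl f).
\end{equation}
We claim that $w\tr\id=\id$, that $w\tl\id=w$, and that
\begin{equation}\label{eq Z2}
w\tr(fh)=(w\tr f)\bigl((w\tl f)\tr h\bigr),\qquad w\tl(fh)=(w\tl f)\tl h.
\end{equation}
For a generator this is the functoriality of the fiber functor.
The claims about identities pass to composites by \eqref{eq Z1}.
Suppose \eqref{eq Z2} holds for $v$ and $w$, and put $f_1=w\tr f$ and $h_1=(w\tl f)\tr h$.
Then
\begin{align*}
(vw)\tr(fh)&=v\tr(f_1h_1)=(v\tr f_1)\bigl((v\tl f_1)\tr h_1\bigr),\\
(vw)\tl(fh)&=\bigl((v\tl f_1)\tl h_1\bigr)\bigl((w\tl f)\tl h\bigr).
\end{align*}
Since $(vw)\tl f=(v\tl f_1)(w\tl f)$, equation \eqref{eq Z1} identifies these with the right-hand sides of \eqref{eq Z2} for $vw$.
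The claim follows by induction.

Next we show that both operations descend to $\ic_W$.
Let $w=w'$ be a defining relation, and let $h$ be a map of $\oc$ into their common domain.
We check that $w\tr h=w'\tr h$, and that $w\tl h=w'\tl h$ is again a defining relation.
For (R1), this is the definition of negligible.
For (R2), axiom (A5) gives
\[ \bigl(\lr{f^g_i,j}\lr{gf,i}\bigr)\tr h=(h^{gf}_i)^{f^g_i}_j=h^f_{\bj}=\lr{f,\bj}\tr h. \]
Also, since $f^g_i\circ h^{gf}_i=(fh)^g_i$,
\[ \bigl(\lr{f^g_i,j}\lr{gf,i}\bigr)\tl h=\lr{(fh)^g_i,j}\lr{gfh,i},\qquad \lr{f,\bj}\tl h=\lr{fh,\bj}, \]
and these are the two sides of (R2) for $fh,g,i,j$.
By \eqref{eq Z1}, applying a relation to a subword of any word $v$ therefore leaves $v\tr h$ unchanged, and alters $v\tl h$ by applying a relation to a subword.
So $\tr$ and $\tl$ are well defined on $\ic_W$.

Equations \eqref{eq Z1} and \eqref{eq Z2}, with their unit laws, say that we have a distributive law \cite{RW}.
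Explicitly, they make composable pairs $(c,w)$, with $w\in\ic_W$ and $c\in\oc$, into a category under
\[ (c',w')\circ(c,w)=\bigl(c'(w'\tr c),\,(w'\tl c)w\bigr). \]
Relation (R3) holds in this category of pairs, so it receives a functor from $\ex_W$, which sends $cw$ to $(c,w)$.
Repeated use of (R3) writes every morphism of $\ex_W$ in the form $cw$.
The functor is thus an isomorphism, which proves the first assertion.

The proposed cardinality functor respects (R1) because $\eps_{g,i}$ is an identity for $(g,i)\in W$.
It respects (R2) by \eqref{eq eps}, and (R3) by (A3).
The map $\lr{\id_x,i}$ has trivial codomain and is defined at $i$.
Relation (R2) with $f=\id$ reads $\lr{\id,j}\circ\lr{g,l}=\lr{\id,\eps_{g,l}(j)}$.
By induction, if $w\colon x\rightsquigarrow y$ satisfies $|w|(i)=j$, then
\[ \lr{\id_y,j}\circ w=\lr{\id_x,i}. \]
When $y$ is trivial, $\lr{\id_y,1}=\lr{\tau_y,1}$ is an identity, so $w=\lr{\id_x,i}$.
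Hence $\ex_W$ is a split pattern with $\rho_{x,i}=\lr{\id_x,i}$.
Finally, (R3) gives $\lr{\id,i}\circ g=\tau\circ\lr{g,i}$.
So $\iota_{g,i}=\lr{g,i}$, and by (R3) again the induced fiber maps are those of $\oc$.
\end{proof}

\begin{corollary}\label{cor adjunction}
The active part functor, from split patterns to operadic categories, has a fully faithful left adjoint $\oc\mapsto\ex$.
In particular, the operadic categories are exactly the active parts of split patterns.
\end{corollary}
\begin{proof}
A morphism of split patterns preserves the maps $\rho$ and factorizations.
It therefore preserves the maps $\iota$ and restricts to an operadic functor.
Let $F$ be an operadic functor from $\oc$ to the active part of $\pc$.
Any extension to a morphism $\ex\to\pc$ must send $\lr{g,i}$ to $\iota_{Fg,i}$.
By Proposition \ref{prop active part}, this assignment respects cardinalities and (R1)--(R3), so the extension exists.
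The unit of the adjunction is the identity by Theorem \ref{thm main}.
\end{proof}

This completes the proof of Theorem \ref{intro main}.

\section{Fiber inclusions via blow-ups}\label{sec blow-up}

In general a morphism of $\ic$ is a word.
We now show that blow-ups reduce each word to a single letter, and we decide when two letters are equal.

\begin{definition}\label{def blow-ups}
An operadic category \emph{has blow-ups} if, for each $g\colon x\to y$ and each family of maps $f_l\colon g^{-1}(l)\to a_l$ indexed by $l\in|y|$, there is a unique factorization $g=hk$ with $h$ order-preserving and $k^h_l=f_l$ for all $l$.
\end{definition}

The \emph{weak blow-up axiom} of \cite{BM23a} is the same requirement for order-preserving $g$ only.
In the unary case the two conditions agree, and they are the blow-up axiom of \cite{Hackney}.

\begin{remark}\label{rem wbu}
The weak blow-up axiom implies Definition \ref{def blow-ups} whenever each map can be written $g=\eta\pi$, with $\pi$ invertible and $\eta$ order-preserving.
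Indeed, factorizations $g=hk$ with fiber maps $f_l$ correspond to factorizations $\eta=h(k\pi^{-1})$ with fiber maps $f_l\circ(\pi^\eta_l)^{-1}$.
This applies when $\oc$ is factorizable and its quasibijections are invertible, as is assumed in \cite{BM23b}.
\end{remark}

For the rest of this section and the next, $\oc$ has blow-ups.
An order-preserving quasibijection $q$ is then an identity, since the factorizations $q\circ\id$ and $\id\circ q$ both have identities as fiber maps.

Let $\sim$ be the equivalence relation on pointed maps generated by
\[ (g,i)\sim(qg,i')\qquad\text{whenever $i'=|q|(i)$ and $q^{-1}(i')$ is trivial.} \]
In this situation $g^q_{i'}=\tau$, so (R1) and (R2) give $\lr{qg,i'}=\lr{g,i}$.
It follows from (R3) that equivalent pointed maps have the same fiber and induce the same fiber maps.

Call $(k,l)$ \emph{concentrated} if every fiber of $k$, except possibly the one over $l$, is trivial.
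This is a variant of the elementary morphisms of \cite{BM23a}.
Let $\approx$ be the equivalence relation on concentrated pointed maps generated by $(k,l)\approx(qk,|q|(l))$ for quasibijections $q$.

Given $(g,i)$ and $f\colon g^{-1}(i)\to a$, the \emph{blow-up of $g$ at $i$ along $f$} is the factorization $g=h_0k_0$ for the family consisting of $f$ at $i$ and identities elsewhere.

\begin{lemma}\label{lem compare}
Let $g=h_0k_0$ be the blow-up of $g$ at $i$ along $f$, and let $g=hk$ be any factorization with $k^h_i=f$.
Then there are maps $h_1,m,\pi$ with
\[ h_0=h_1m,\qquad h=h_1\pi,\qquad mk_0=\pi k, \]
such that $m^{h_1}_i$ and all $\pi^{h_1}_l$ are identities, and $m^{h_1}_l=k^h_l$ for $l\neq i$.
Consequently $(k_0,\eps_{h_0,i}(j))\sim(k,\eps_{h,i}(j))$ for every $j\in|a|$.
\end{lemma}
\begin{proof}
Use Definition \ref{def blow-ups} to factor $h_0=h_1m$ with the stated fiber maps, and to factor $h=h_2\pi$ with identity fiber maps.
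The factorizations $g=h_1(mk_0)$ and $g=h_2(\pi k)$ both have fiber maps $k^h_l$, and $h_1,h_2$ are order-preserving.
Hence $h_1=h_2$ and $mk_0=\pi k$.

Put $j_1=\eps_{h_1,i}(j)$.
By (A3), $|m|$ sends $\eps_{h_0,i}(j)$ to $j_1$, and $|\pi|$ sends $\eps_{h,i}(j)$ to $j_1$.
By (A5), the fibers of $m$ and $\pi$ over $j_1$ are fibers of $\id_a$, hence trivial.
So both pointed maps are equivalent to $(\pi k,j_1)$.
\end{proof}

Let $g=h_0k_0$ be the blow-up of $g$ at $i$ along $\tau$, and define $e(g,i)=(k_0,\eps_{h_0,i}(1))$.
This is concentrated by (A5) and (A2).
Since $h_0^{-1}(i)$ is trivial, $e(g,i)\sim(g,i)$.

\begin{theorem}\label{thm normal form}
Suppose $\oc$ has blow-ups.
Every morphism of $\ic$ is a generator, and the following are equivalent:
\[ \lr{g,i}=\lr{g',i'},\qquad (g,i)\sim(g',i'),\qquad e(g,i)\approx e(g',i'). \]
The morphisms $x\rightsquigarrow y$ are in bijection with the $\approx$-classes of concentrated pointed maps $(k,l)$ with domain $x$ and $k^{-1}(l)=y$.
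Composition is given by $\lr{f,j}\circ\lr{g,i}=\lr{k,\eps_{h,i}(j)}$, for any factorization $g=hk$ with $k^h_i=f$.
\end{theorem}
\begin{proof}
The composition formula is (R2), and a suitable factorization always exists.
Together with (R1), this shows that every morphism is a generator.

We have seen that equivalent pointed maps give equal morphisms.
For the converse, fix $x$, and let $S(y)$ be the set of $\sim$-classes $[g,i]$ of pointed maps with domain $x$ and fiber $y$.
We make $S$ into a functor on $\ic$.
For $f\colon y\to a$ and $j\in|a|$, set
\[ \lr{f,j}\cdot[g,i]=[k,\eps_{h,i}(j)],\qquad\text{where $g=hk$ and $k^h_i=f$.} \]
By Lemma \ref{lem compare}, this does not depend on the factorization.
If $(g,i)\sim(qg,i')$ is a generating equivalence, then so is $(h,i)\sim(qh,i')$.
Thus $qg=(qh)k$ is a factorization with $k^{qh}_{i'}=f$ and $\eps_{qh,i'}=\eps_{h,i}$, and the value does not depend on the representative either.

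Relation (R1) is respected, as one sees from the factorization $g=\id\circ g$.
For (R2), take $f\colon y\to a$, $f'\colon a\to b$, $l\in|b|$, and $j\in|f'^{-1}(l)|$.
Choose $g=hk$ with $k^h_i=f$, and then $h=h'k'$ with $(k')^{h'}_i=f'$.
Since $(k'k)^{h'}_i=f'f$, we have
\[ \lr{f'f,l}\cdot[g,i]=[k'k,l'],\qquad\text{where } l'=\eps_{h',i}(l). \]
By (A5), $k^{k'}_{l'}=f^{f'}_l$.
Therefore, using \eqref{eq eps},
\[ \lr{f^{f'}_l,j}\cdot[k'k,l']=[k,\eps_{k',l'}(j)]=[k,\eps_{h,i}\eps_{f',l}(j)]=\lr{f,\eps_{f',l}(j)}\cdot[g,i]. \]
So $S$ is a functor.
The factorization $\tau_x=\tau\circ g$ shows that $\lr{g,i}\cdot[\tau_x,1]=[g,i]$.
Hence equal generators come from equivalent pointed maps.

It remains to compare $\sim$ with $\approx$.
We claim that if $(k,j)$ is concentrated, $|h|(j)=i$, and $h^{-1}(i)$ is trivial, then
\begin{equation}\label{eq e}
e(hk,i)\approx(k,j).
\end{equation}
Apply Lemma \ref{lem compare} to $g=hk$ and $f=\tau$.
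By (A5), each fiber of $\pi$ is a fiber of an identity, and each fiber of $m$ is either a fiber of an identity or a fiber of $k$ over a point other than $j$.
So $\pi$ and $m$ are quasibijections, and $mk_0=\pi k$ proves \eqref{eq e}.

Let $(g,i)\sim(qg,i')$ be a generating equivalence, and let $g=h_0k_0$ be the factorization defining $e(g,i)$.
The fiber $(qh_0)^{-1}(i')=h_0^{-1}(i)$ is trivial, so \eqref{eq e} with $h=qh_0$ gives $e(qg,i')\approx e(g,i)$.
Thus $e$ carries $\sim$ to $\approx$.
Conversely, $\approx$ implies $\sim$, and $e(g,i)\sim(g,i)$.
Finally, \eqref{eq e} with $h=\id$ gives $e(k,j)\approx(k,j)$ for concentrated $(k,j)$, and the bijection follows.
\end{proof}

If $\oc$ is unary, then every pointed map is concentrated and every quasibijection is an identity.
In that case the theorem identifies $\fc$ with the category of \cite[\S7]{Hackney}.

\begin{example}
The category $\fin_*$ is a split pattern with active part $\fin$, which has blow-ups.
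Two concentrated pointed maps out of $\underline n$ differ by a bijection precisely when their distinguished preimages are the same subset of $\underline n$, and every subset occurs.
So the counit $\overline{\fin}\to\fin_*$ is an isomorphism, and the expanded category of $\fin$ is $\Gamma^\op$.
\end{example}

\begin{example}
The distance-preserving and endpoint-preserving maps make $\Delta^\op$ a split pattern, with $|[n]|=\underline n$.
Its active part is the operadic category of finite ordinals and order-preserving maps, which has blow-ups and has only identity quasibijections.
For $m\leq n$, there is one concentrated pointed map $(k,l)$ out of $\underline n$ with fiber $\underline m$ for each $1\leq l\leq n-m+1$.
The counit sends it to the interval inclusion $[m]\to[n]$ starting at $l-1$.
So the expanded category is $\Delta^\op$.
The case $m=0$ shows that $\fc$ remembers where an empty fiber sits.
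\end{example}

\section{Invertible fiber inclusions}\label{sec isos}

We continue to assume that $\oc$ has blow-ups.
The results of this section extend \cite[Lemma 8.1, Theorem 8.2]{Hackney} beyond the unary case.

\begin{lemma}\label{lem left inverse}
Let $g\colon x\to y$.
If $\lr{g,i}$ has a left inverse in $\ic$, then $g=p\tau_x$ for some $p$ with $|p|(1)=i$.
\end{lemma}
\begin{proof}
First suppose that $\lr{g,i}$ is an identity.
By Theorem \ref{thm normal form}, $e(g,i)\approx(\tau_x,1)$.
A quasibijection to or from an object of cardinality one is order-preserving, hence an identity.
So $e(g,i)=(\tau_x,1)$, and the factorization defining $e(g,i)$ has the required form.

In general, the left inverse is a generator $\lr{f,j}$.
Choose $g=hk$ with $k^h_i=f$.
Then $\lr{k,\eps_{h,i}(j)}$ is an identity, so $k=p'\tau_x$ with $|p'|(1)=\eps_{h,i}(j)$.
Take $p=hp'$.
\end{proof}

\begin{theorem}\label{thm isos}
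If $\oc$ has blow-ups, then the isomorphisms of $\ic$ are exactly the maps $\lr{g,1}$ for which the codomain of $g$ is local terminal.
\end{theorem}
\begin{proof}
These maps are invertible by Lemma \ref{lem virtual}.
Conversely, let $w\colon x\rightsquigarrow x'$ be invertible.
By Theorem \ref{thm normal form} and Lemma \ref{lem left inverse}, $w=\lr{p\tau_x,i}$ with $p\colon u\to y$ and $|p|(1)=i$.
Let $p=hk$ be the blow-up of $p$ at $i$ along $\tau$, say with $k\colon u\to t$.
The fiber of $h$ over $i$ is trivial and its other fibers have cardinality zero.
Hence $|t|=\underline 1$ and $w=\lr{g,1}$, where $g=k\tau_x$.
We show that $k$ is invertible.

Put $f=(\tau_x)^k_1\colon x'\to k^{-1}(1)$.
By (R2), $\lr{f,1}\circ w=\id$, so $\lr{f,1}$ is invertible.
Lemma \ref{lem left inverse} gives $f=p'\tau_{x'}$ for some $p'$.
Since $g^{\id}_1=\tau_{x'}$, the domain of $p'$ is the fiber of $\id_t$.
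Let $\id_t=nm$ be the blow-up of $\id_t$ along $p'$.
Then $g=n(mg)$ and $g=k\tau_x$ are two factorizations with fiber map $p'\tau_{x'}=f$.
Both $n$ and $k$ are order-preserving, because $|t|=\underline 1$.
By uniqueness $n=k$, so $km=\id_t$.
Also $mk=\id_u$, since $u$ is terminal in its component.
\end{proof}

\section{Upper 2-Segal sets}\label{sec upper}

For a simplex $\sigma$ of a simplicial set $X$, write $\sigma_{i_0\cdots i_k}$ for its pullback along the map $[k]\to[n]$ with values $i_0\leq\dots\leq i_k$.
The upper and lower d\'ecalage $\udec X$ and $\ldec X$ have $X_{n+1}$ as their $n$-simplices, and omit the top and the bottom operators, respectively.
The simplicial set $X$ is \emph{upper 2-Segal} if $\udec X$ is the nerve of a category, and \emph{2-Segal} if $\ldec X$ is as well \cite{DK,GKT}.

We use the following results of Garner, Kock, and Weber \cite[Corollary 12, Remark 13]{GKW}, presented in detail in \cite[\S\S6--7, Appendix A]{Hackney}.
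If $X$ is upper 2-Segal, then $\oc=\udec X$ is a unary operadic category, and up to isomorphism every unary operadic category arises in this way.
It has blow-ups if and only if $X$ is 2-Segal.

Concretely, the objects of $\oc$ are the edges $e$ of $X$, with $\id_e=e_{001}$ and $\tau_e=e_{011}$.
A triangle $\alpha$ is a map $\alpha_{02}\to\alpha_{12}$ with fiber $\alpha_{01}$.
Composable pairs correspond bijectively to $3$-simplices $\sigma$, by
\[ f=\sigma_{013},\qquad g=\sigma_{123},\qquad gf=\sigma_{023},\qquad f^g_1=\sigma_{012}. \]
Omitting the unique point from the notation, the relations of $\ex$ become
\begin{equation}\label{eq unary}
\lr{e_{011}}=\id,\qquad \lr{\sigma_{012}}\lr{\sigma_{023}}=\lr{\sigma_{013}},\qquad \lr{\sigma_{123}}\,\sigma_{013}=\sigma_{012}\,\lr{\sigma_{023}}.
\end{equation}
The first two are opposite to the standard presentation of $\ho(\ldec X)$.
Hence $\fc\cong\ho(\ldec X)$.

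The edgewise subdivision has $(\sd X)_n=X_{2n+1}$.
A $3$-simplex $\sigma$ of $X$ is an edge from $\sigma_{12}$ to $\sigma_{03}$, and the degenerate edge at $e$ is $e_{0011}$.
A $5$-simplex $\omega$ exhibits $\omega_{0235}$ as a composite of $\omega_{1234}$ followed by $\omega_{0145}$.
There are simplicial maps $\udec(X)^\op\to\sd X\leftarrow\ldec X$, given on edges by $\alpha\mapsto\alpha_{0122}$ and $\alpha\mapsto\alpha_{0012}$, respectively \cite[\S2]{Hackney}.

\begin{proposition}\label{prop sd}
If $X$ is upper 2-Segal and $\oc=\udec X$, then these two maps induce an isomorphism $\ex\cong\ho(\sd X)^\op$.
\end{proposition}
\begin{proof}
The two maps give functors $\Psi$ from $\oc$ and from $\ic$ to $\ho(\sd X)^\op$.
For $\sigma\in X_3$, the $5$-simplices $\sigma_{001223}$ and $\sigma_{011233}$ show that, in $\ho(\sd X)^\op$,
\[ \Psi(\sigma_{012})\circ\Psi\lr{\sigma_{023}}=[\sigma]=\Psi\lr{\sigma_{123}}\circ\Psi(\sigma_{013}). \]
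So (R3) is respected, and we obtain a functor $\Psi\colon\ex\to\ho(\sd X)^\op$.

In the other direction, put $\Phi[\sigma]=\sigma_{012}\lr{\sigma_{023}}$.
This sends $e_{0011}$ to an identity.
For $\omega\in X_5$, the relations \eqref{eq unary} and composition in $\oc$ give
\begin{align*}
\Phi[\omega_{1234}]\circ\Phi[\omega_{0145}]
&=\lr{\omega_{234}}\,\omega_{124}\,\omega_{014}\,\lr{\omega_{045}}
=\lr{\omega_{234}}\,\omega_{024}\,\lr{\omega_{045}}\\
&=\omega_{023}\,\lr{\omega_{034}}\lr{\omega_{045}}
=\omega_{023}\,\lr{\omega_{035}}=\Phi[\omega_{0235}].
\end{align*}
Thus $\Phi$ is a functor, and $\Psi\Phi=\id$ by the first display.
Finally, $\Phi[\alpha_{0122}]=\alpha\lr{\alpha_{022}}=\alpha$ and $\Phi[\alpha_{0012}]=\alpha_{001}\lr{\alpha}=\lr{\alpha}$, so $\Phi\Psi=\id$.
\end{proof}

\begin{proposition}\label{prop ambi}
A unary operadic category $\oc$ has blow-ups if and only if $(\oc,\ic)$ is also a strict factorization system on $\ex$.
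\end{proposition}
\begin{proof}
Suppose $\oc$ has blow-ups.
By Theorem \ref{thm normal form}, $g\mapsto\lr g$ is a bijection between the maps of $\oc$ and those of $\ic$.
We have $\lr h\circ k=k^h_1\circ\lr{hk}$, and Definition \ref{def blow-ups} says that $(h,k)\mapsto(k^h_1,hk)$ is a bijection onto the pairs $(f,g)$ with $f$ a map out of the fiber of $g$.
So each morphism $f\circ\lr g$ is uniquely of the form $\lr h\circ k$.

Conversely, suppose $(\oc,\ic)$ is a strict factorization system, and take $g\colon x\to y$ and $f\colon g^{-1}(1)\to a$.
Write $f\lr g=vk$ and $\tau_av=v'h$, with $v,v'\in\ic$ and $h,k\in\oc$.
The codomain of $v'$ is trivial, so $v'=\lr{\id}$.
Then
\[ \lr{\id}hk=\tau_af\lr g=\tau\lr g=\lr{\id_y}g, \]
so $hk=g$.
From $\tau_av=\lr{\id}h=\tau\lr h$ we get $v=\lr h$.
Hence $f\lr g=\lr hk=k^h_1\lr g$, and $k^h_1=f$.

If $g=h'k'$ is another factorization with fiber map $f$, then $\lr{h'}k'=\lr hk$, so $k'=k$ and $\lr{h'}=\lr h$.
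It follows that $\lr{\id}h'=\tau\lr{h}=\lr{\id}h$, and so $h'=h$.
\end{proof}

Theorem \ref{intro simplicial} follows from Theorem \ref{thm main} and these two propositions by taking opposites.
When $X$ is 2-Segal, $\sd X$ is already a category \cite{BOORS}, so $\ex$ is the expanded category $\sd(X)^\op$ of \cite[\S9]{Hackney}.

\section{The unit condition}\label{sec hypermoment}

We state the definitions of \cite[\S3]{Berger}, as recalled in \cite[Definition 10.1]{Hackney}, in terms of the opposite category.

\begin{definition}
Let $\pc$ have an orthogonal factorization system (inert, active) and a functor $|{-}|\colon\pc\to\fin_*$ preserving both classes.
An object $x$ is a \emph{unit} if $|x|=\underline 1$ and each active map out of $x$ has exactly one inert retraction.
\begin{itemize}
\item $\pc^\op$ is a \emph{hypermoment category} if, for every $y$ and $i\in|y|$, there is an inert map from $y$ to a unit which is defined at $i$, and it is unique up to isomorphism of the codomain.
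\item It is \emph{unital} if every $y$ has an active map to a unit, unique up to isomorphism of the codomain.
\item It is \emph{rigid} if $\pc$ is skeletal and $a\sigma=a$ whenever $\sigma$ is an automorphism of $y$ and $a$ is an active map from $y$ to a unit.
\end{itemize}
\end{definition}

Let $\pc$ be a split pattern.
Its strict factorization system generates an orthogonal one \cite[2.1]{Grandis}.
In it, a map $cw$ with $w\in\ic$ and $c\in\oc$ is inert when $c$ is invertible, and active when $w$ is invertible.
Both classes are preserved by the cardinality functor.
The next three lemmas hold in any split pattern.

\begin{lemma}\label{lem lifts}
If $r\colon y\to t$ is inert, is defined at $i$, and has local terminal codomain, then $r=\theta\rho_{y,i}$ for some isomorphism $\theta$.
\end{lemma}
\begin{proof}
Write $r=\sigma v$, with $v\colon y\rightsquigarrow t'$ in $\ic$ and $\sigma$ invertible in $\oc$.
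Then $t'$ is local terminal, so $\rho_{t',1}$ is invertible by Lemma \ref{lem virtual}.
Now use $\rho_{t',1}v=\rho_{y,i}$.
\end{proof}

\begin{lemma}\label{lem unit terminal}
Every unit is a local terminal object of $\oc$.
\end{lemma}
\begin{proof}
Let $x$ be a unit, and let $r=\sigma v$ be an inert retraction of $\tau_x\colon x\to u$, with $v\colon u\rightsquigarrow z$ and $\sigma$ invertible.
Since $|z|=\underline 1$, we have $\rho_{z,1}v=\rho_{u,1}=\id$.
So $r$ has a left inverse as well as the right inverse $\tau_x$.
Hence $\tau_x$ is invertible in $\pc$, and by Lemma \ref{lem isos} it is invertible in $\oc$.
\end{proof}

\begin{lemma}\label{lem retraction}
Let $p\colon u\to y$ be a map of $\oc$ with $u$ trivial, and put $i=|p|(1)$.
Then $p$ has at most one inert retraction, and it has one if and only if $p^{-1}(i)$ is local terminal.
\end{lemma}
\begin{proof}
An inert retraction is defined at $i$, so by Lemma \ref{lem lifts} it is $\theta\rho_{y,i}$ with $\theta$ inverse to $\rho_{y,i}p$.
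It is therefore unique, and it exists just when $\rho_{y,i}p$ is invertible.
Put $t=p^{-1}(i)$, so that $\rho_{y,i}p=\tau_t\iota_{p,i}$.
If this is invertible, then so is $\tau_t$, by Lemma \ref{lem isos}.
Conversely, if $t$ is local terminal, then $\rho_{t,1}$ is invertible and $\rho_{t,1}\iota_{p,i}=\rho_{u,1}=\id$.
So $\iota_{p,i}$ and $\tau_t$ are both invertible.
\end{proof}

\begin{theorem}\label{thm hypermoment}
For an operadic category $\oc$ and a negligible set $W$, the following are equivalent.
\begin{enumerate}
\item $\ex_W^\op$ is a hypermoment category.
\item The opposite of some split pattern with active part $\oc$ is a hypermoment category.
\item $\oc$ satisfies the unit condition.
\end{enumerate}
When these hold, the units of $\ex_W$ are the local terminal objects of $\oc$.
If in addition $\oc$ has blow-ups, then $\ex^\op$ is unital.
\end{theorem}
\begin{proof}
Theorem \ref{thm main} shows that (1) implies (2).
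Assume (2), and let $u$ be trivial.
There is an inert map from $u$ to a unit, and it is invertible by Lemmas \ref{lem unit terminal} and \ref{lem lifts}.
So $u$ is a unit, and Lemma \ref{lem retraction} gives (3).

Assume (3).
Fiber functors preserve isomorphisms, so the unit condition also holds for maps out of any local terminal object.
Let $u$ be trivial, and let $cw$ be an active map of $\ex_W$ out of $u$, with $w\colon u\rightsquigarrow z$ invertible.
Write $w$ as a word.
Cardinalities do not increase along generators and $|z|=\underline 1$, so every object in the word has cardinality one.
Each letter is thus of the form $\lr{p,|p|(1)}$, and by induction $z$ is local terminal.
We may then write $cw=p'\circ(\tau_zw)$, where $\tau_zw$ is invertible and $p'\in\oc$ has trivial domain.
By Lemma \ref{lem retraction}, $cw$ has exactly one inert retraction.
So trivial objects are units, and with Lemma \ref{lem unit terminal} the units are exactly the local terminal objects.
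The maps $\rho_{y,i}$ provide the required inert maps to units, and Lemma \ref{lem lifts} gives their essential uniqueness.
This proves (1).

Finally, suppose $\oc$ has blow-ups, and let $a$ be an active map of $\ex$ from $x$ to a unit.
By Theorem \ref{thm isos}, $a=s\circ\tau\circ\lr{g,1}$, where $s$ is invertible and $g\colon x\to t$ has local terminal codomain.
Write $g=s'\tau_x$ with $s'$ invertible.
Then $a=s\rho_{t,1}g=(s\rho_{t,1}s')\tau_x$, so $a$ agrees with $\tau_x$ up to isomorphism.
\end{proof}

\begin{remark}
The unit condition holds if every map out of a trivial object is invertible.
This is so in a strictly graded operadic category, where trivial objects have grade zero.
By Remark \ref{rem wbu}, $\ex^\op$ is therefore a unital hypermoment category for every $\oc$ satisfying the standing assumptions of \cite{BM23b}.
This includes the operadic categories of graphs studied there.
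\end{remark}

\section{Reversing Berger's construction}\label{sec reverse}

The active maps of $\ex$ may be more numerous than the maps of $\oc$, since they include the isomorphisms of $\ic$.
We now ask when $\oc$ is exactly the active part of a rigid hypermoment category.
In Theorem \ref{thm berger}, fibers and fiber maps are obtained by factorization, and we record that relationship as follows.

\begin{definition}
A \emph{realization} of $\oc$ is a rigid unital hypermoment category $\pc^\op$ such that the active subcategory of $\pc$ is $\oc$, with the same cardinalities and with the trivial objects as units.
It is equipped with inert maps $\iota_{g,i}\colon y\to g^{-1}(i)$ of $\pc$ lying over $\eps^*_{g,i}$, for all $g\colon y\to z$ and $i\in|z|$, such that $\iota_{g,i}f=f^g_i\iota_{gf,i}$.
A realization is \emph{tame} if
\begin{enumerate}[label=(T\arabic*)]
\item each $\iota_{g,i}$ which is invertible is an identity, and
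\item if a composite of two inert maps is invertible, then both maps are invertible.
\end{enumerate}
\end{definition}

Condition (T1) is a normalization of the chosen factorizations.
Condition (T2) holds whenever the inert maps of $\pc^\op$ are monomorphisms, as they are in $\Gamma$ and $\Delta$.

\begin{lemma}\label{lem necessary}
If $\oc$ has a realization, then it is skeletal and satisfies the unit condition.
\end{lemma}
\begin{proof}
Rigidity makes $\oc$ skeletal.
Let $p\colon u\to y$ have trivial domain, and put $i=|p|(1)$.
The inert retraction of $p$ is defined at $i$, so it agrees with $\iota_{\id_y,i}$ up to isomorphism.
Thus $\iota_{\id_y,i}\,p=\tau\iota_{p,i}$ is invertible.
By uniqueness of factorizations, the map $\tau$ out of $p^{-1}(i)$ is invertible, and its inverse is active.
\end{proof}

\begin{lemma}\label{lem sufficient}
Suppose $\oc$ is skeletal and satisfies the unit condition.
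If $W$ is negligible and every isomorphism of $\ic_W$ is an identity, then $\ex_W^\op$, with the maps $\lr{g,i}$, is a realization of $\oc$.
\end{lemma}
\begin{proof}
The active maps of $\ex_W$ are those of $\oc$.
By Theorem \ref{thm hypermoment} we have a hypermoment category whose units are the local terminal objects, and these are trivial because $\oc$ is skeletal.
The only active map from $x$ to a unit is $\tau_x$, which gives unitality and the second rigidity condition.
By Lemma \ref{lem isos}, every isomorphism of $\ex_W$ lies in $\oc$, and so is an automorphism.
\end{proof}

\begin{theorem}\label{thm reverse}
If $\oc$ has blow-ups, the following are equivalent.
\begin{enumerate}
\item $\oc$ has a realization.
\item $\oc$ is skeletal and satisfies the unit condition.
\item $\ex^\op$ is a realization of $\oc$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma \ref{lem necessary} shows that (1) implies (2), and (3) clearly implies (1).
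Under (2), all local terminal objects are trivial.
By Theorem \ref{thm isos}, each isomorphism of $\ic$ is then some $\lr{\tau_x,1}$, which is an identity.
Lemma \ref{lem sufficient} gives (3).
\end{proof}

This completes the proof of Theorem \ref{intro hypermoment}.
In a unary operadic category with blow-ups, a map is invertible just when its fiber is local terminal \cite[Proposition 5.5]{Hackney}.
So in that case (2) is the hypothesis of \cite[Proposition 10.9]{Hackney}, which is thereby shown to be necessary.

Without blow-ups we do not have Theorem \ref{thm isos}.
Instead we identify directly the fiber inclusions that a tame realization must invert.

\begin{definition}
Call a set of pointed maps \emph{saturated} if it contains every $(\tau_x,1)$ and if, for all $f,g,i,j$ as in (A5), it contains $(f,\bj)$ exactly when it contains both $(gf,i)$ and $(f^g_i,j)$.
Let $N$ be the intersection of all saturated sets, which is again saturated.
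Its elements are the \emph{null} pointed maps.
\end{definition}

The criterion below asks that (A4) extend from the maps $\tau_x$ to all null pointed maps.

\begin{theorem}\label{thm tame}
An operadic category $\oc$ has a tame realization if and only if it is skeletal and $f^g_i=f$ whenever $(g,i)$ is null and $gf$ is defined.
In that case $N$ is negligible, and $\ex_N^\op$ is a tame realization.
\end{theorem}
\begin{proof}
Suppose we have a tame realization, so that $\oc$ is skeletal.
We show that the set $T$ of those $(g,i)$ with $\iota_{g,i}$ invertible is saturated.
For $u$ trivial, $\iota_{\id_u,1}$ and $\id_u$ are inert maps to units defined at $1$, so the former is invertible.
The map $\tau\iota_{\tau_x,1}=\iota_{\id_u,1}\tau_x$ is then active, whence $(\tau_x,1)\in T$.

Now take $f,g,i,j$ as in (A5).
The inert maps $\iota_{\id,j}\iota_{g,i}$ and $\iota_{\id,\bj}$ both go to units and are defined at $\bj$, so they differ by an isomorphism $\theta$.
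Precomposing with $f$ gives
\[ \tau\circ(\iota_{f^g_i,j}\iota_{gf,i})=(\theta\tau)\circ\iota_{f,\bj}. \]
By uniqueness of factorizations, $\iota_{f,\bj}$ is invertible just when $\iota_{f^g_i,j}\iota_{gf,i}$ is.
By (T2), $T$ is saturated, and so $N\subseteq T$.
If $(g,i)$ is null, then (T1) gives $f=f^g_i\iota_{gf,i}$.
As $f$ is active, $\iota_{gf,i}$ is invertible, hence an identity, and $f^g_i=f$.

Conversely, assume the stated conditions.
Let $N'$ consist of those $(g,i)$ such that $(gh,i)\in N$ whenever $gh$ is defined.
Then $N'\subseteq N$, and we claim that $N'$ is saturated.
It contains each $(\tau_x,1)$.
Saturation of $N$, applied to $fh,g,i,j$, says that
\begin{equation}\label{eq sat}
(fh,\bj)\in N\iff (gfh,i)\in N\ \text{ and }\ (f^g_i\circ h^{gf}_i,j)\in N.
\end{equation}
So if $(gf,i)$ and $(f^g_i,j)$ lie in $N'$, then $(f,\bj)$ does too.
If $(f,\bj)\in N'$, then \eqref{eq sat} shows that $(gf,i)\in N'$.
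In particular $(gf,i)$ is null, so by hypothesis its fiber is the domain of $f$ and $h^{gf}_i=h$ for all $h$.
Now \eqref{eq sat} gives $(f^g_i,j)\in N'$.
Hence $N'=N$, and $N$ is negligible.

Send a generator of $\ic_N$ to $0$ if it is null and to $1$ otherwise.
Since $N$ is saturated, this defines a functor from $\ic_N$ to the monoid $(\{0,1\},\max)$.
A morphism sent to $0$ is a composite of null generators, so it is an identity.
Therefore a composite in $\ic_N$ is an identity only if both factors are, and in particular all isomorphisms of $\ic_N$ are identities.

Let $p\colon u\to y$ have trivial domain, and put $i=|p|(1)$.
Saturation with $f=\id_u=\tau_u$ and $g=p$ shows that $(p,i)$ is null, so $p^{-1}(i)=u$.
The unit condition thus holds, and Lemma \ref{lem sufficient} shows that $\ex_N^\op$ is a realization.
It satisfies (T1) by the previous paragraph.
For (T2), suppose that a composite $(\sigma'w')(\sigma w)$ of inert maps is invertible, where $w,w'\in\ic_N$ and $\sigma,\sigma'$ are isomorphisms of $\oc$.
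Its part in $\ic_N$ is $(w'\tl\sigma)w$, which is an identity by Lemma \ref{lem isos}.
Hence $w=\id$, so $\sigma w$ is invertible, and therefore $\sigma'w'$ is too.
\end{proof}

As a special case, the conclusion of \cite[Proposition 10.9]{Hackney} holds with both the unary and the blow-up hypotheses deleted.

\begin{corollary}
Let $\oc$ be a skeletal operadic category in which every map out of a trivial object is an identity.
Then $\ex^\op$ is a rigid unital hypermoment category realizing $\oc$.
\end{corollary}
\begin{proof}
We check that $W_0$ is saturated.
If $(f,\bj)\in W_0$, then $g$ is an identity, and $(gf,i)=(f^g_i,j)=(f,\bj)$.
If $(gf,i)\in W_0$, then $g$ has trivial codomain, and $(f^g_i,j)=(f,\bj)$ by (A4).
So $N=W_0$, and Theorem \ref{thm tame} applies.
\end{proof}

\begin{example}
In any operadic category, the pointed maps $(g,i)$ with $|g|$ constant at $i$ form a saturated set, by (A3).
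Consider the skeletal operadic category of $n$-ordinals (see \cite{BM15,BM23a}).
There, maps are determined by their underlying functions, and fibers are preimages with the induced structure.
So $f^g_i=f$ whenever $|g|$ is constant at $i$, and Theorem \ref{thm tame} provides a realization.
For $n\geq 2$ this category has order-preserving quasibijections which are not identities, so it does not have blow-ups.
\end{example}

\end{document}
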